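\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Countable unions of Borel boxes:\\ the exact range of a Hurewicz-like dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\borel}{{\bf\Delta}^{1}_{1}}
\newcommand{\pca}{{\bf\Sigma}^{1}_{2}}
\newcommand{\Sg}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pp}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\Dl}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\PP}{{\bf P}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\nota}{\noindent{\bf Notation.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

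\noindent{\bf Abstract.} Lecomte gave a Hurewicz-like test for the separation of analytic sets by a countable union of $F_\sigma$ rectangles. We determine when such a test exists for boxes of any countable dimension, a Borel class being prescribed for each side. It exists exactly when all but finitely many of these classes are closed under countable intersections. In all the other cases, for instance for $F_\sigma$ boxes of dimension $\omega$, the separation problem is $\pca$-complete, and any basis of obstructions has size at least continuum. The criterion for the existence of a test extends to Wadge classes.

\bigskip

\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05

\noindent{\it Keywords and phrases.} Borel class, box, dichotomy, Hurewicz, infinite product, $\pca$-complete, Wadge class

\section{Introduction}

Our notation follows [K] for the classical theory and [M] for the effective one. We are interested in the separation of analytic subsets of a product by countable unions of products of Borel sets.\bigskip

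\nota Let $2\leq d\leq\omega$. A {\it pair} is a tuple $\mathcal P=\big((X_i)_{i<d},A_0,A_1\big)$, where the $X_i$'s are Polish spaces and $A_0,A_1$ are disjoint analytic subsets of $\prod_{i<d}X_i$. We write
$$\big((X_i)_{i<d},A_0,A_1\big)\leq\big((X'_i)_{i<d},A'_0,A'_1\big)$$
if there are continuous maps $f_i:X_i\rightarrow X'_i$ whose product sends $A_0$ into $A'_0$ and $A_1$ into $A'_1$.

A {\it Borel class} is one of the classes $\Sg\xi$, $\Pp\xi$ ($1\leq\xi<\omega_1$), $\Dl\xi$ ($2\leq\xi<\omega_1$), $\borel$. A class is {\it multiplicative} if it is closed under countable intersections. The multiplicative Borel classes are thus $\borel$ and the $\Pp\xi$'s.

\begin{defi} Let $\G=(\G_i)_{i<d}$ be a sequence of classes.\smallskip

\noindent (1) A $\G$-{\rm box} is a set $\prod_{i<d}B_i$ with $B_i\in\G_i(X_i)$ for each $i$. A pair is {\rm separable} if some countable union of $\G$-boxes contains $A_0$ and is disjoint from $A_1$.\smallskip

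\noindent (2) A {\rm basis} is a family of non-separable pairs such that every non-separable pair is $\leq$-above one of them. A {\rm test} is a pair which forms a basis by itself.\end{defi}

Any pair below a separable pair is separable. So $\mathcal T$ is a test if and only if every pair $\mathcal P$ satisfies exactly one of the statements ``$\mathcal P$ is separable'' and ``$\mathcal T\leq\mathcal P$''.

For Borel rectangles, a test was derived in [L1] from the $\mathbb G_0$-dichotomy of Kechris, Solecki and Todor\v cevi\'c [K-S-T]. The first levels of the Borel hierarchy are treated in [L3] (see also [L-Z]).

\begin{thm} (Lecomte) There is a test if $d=2$ and $\G_0=\G_1=\Sg\xi$, where $\xi\leq 2$.\end{thm}

Conjecture 2 in [L3] asserts that this holds for all countable $\xi\geq 1$. The following related results are known.\medskip

\noindent - There is a test for $(\Sg1,\Sg\xi)$, for each $\xi$ [L4]. The case of $(\Sg\eta,\Sg\xi)$ is left open there.\smallskip

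\noindent - The companion conjecture about countable $\Sg\xi$-measurable colorings holds if $\xi\leq 3$ [L-Z]. At every level, Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] prove a weak form of it, with homomorphisms that need not be continuous.\smallskip

\noindent - The $\mathbb G_0$-dichotomy has a version in dimension $\omega$, without any bound on the Borel class of the coloring [L2].\medskip

Our main result settles the problem for every countable dimension and every choice of Borel classes. We say that a family of pairs is $\pca$ if it is indexed by a $\pca$ subset of $\omega^\omega$, its spaces are subspaces of the Hilbert cube, and the spaces and the two sets of the pair of index $c$ are the sections at $c$ of fixed analytic sets.

\begin{thm} Let $2\leq d\leq\omega$, and $\G=(\G_i)_{i<d}$ be a sequence of Borel classes. The following are equivalent:\smallskip

\noindent (a) All but finitely many $\G_i$'s are multiplicative.\smallskip

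\noindent (b) There is a test made of two $G_\delta$ subsets of $(\omega^\omega)^d$.\smallskip

\noindent (c) There is a basis of cardinality less than $2^{\aleph_0}$.\smallskip

\noindent (d) There is a $\pca$ basis.\end{thm}

The same dividing line governs the complexity of the problem. Given Polish spaces $X_i$ and disjoint analytic sets $A_0,A_1\subseteq\omega^\omega\times\prod_{i<d}X_i$, we call {\it separability set} the set of $a\in\omega^\omega$ for which the sections of $A_0,A_1$ at $a$ form a separable pair. It is always $\pca$, as one sees by quantifying over the codes of the sides.

\begin{thm} If Condition (a) of Theorem 1.3 holds, then every separability set is co-analytic. If it fails, then every $\pca$ subset of $\omega^\omega$ is a separability set, with $A_0,A_1$ Borel.\end{thm}

Condition (a) is automatic if $d$ is finite, so Conjecture 2 of [L3] and its non-symmetric form in [L4] are special cases of Theorem 1.3. In dimension $\omega$, there is a test for closed boxes, for $G_\delta$ boxes, and for $\Pp\xi$ boxes in general. On the other hand, the literal extension of Theorem 1.2 to dimension $\omega$ is false, for open boxes as well as for $F_\sigma$ boxes.\medskip

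Several tools come from earlier work. The hulls of Section 2 are a form of the closure operators of Louveau [Lo], which are used throughout [L3], [L-Z] and [L4]. Tree orders on a common set of nodes, and the canonical maps between their spaces of branches, come from Debs and Saint Raymond [D-SR], and serve to define the tests of [L4]. We do not use their representation theorem: our trees are freely generated. Lemma 3.3 plays the role of the untagging lemma of [G-L-T-Z], which is inspired by Steel forcing. The idea of excluding a basis by a $\pca$-completeness result is taken from Todor\v cevi\'c and Vidny\'anszky [T-V], who applied it to finite Borel colorings.

Sections 2 and 3 deal with the case where (a) holds, Section 4 with the case where it fails, and Section 5 with Wadge classes.

\section{Some effective facts}

In this section and the next one, all but finitely many $\G_i$'s are multiplicative.\bigskip

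\nota We put $\PP_0:=\Sg1$, $\PP_\eta:=\Pp\eta$ if $1\leq\eta<\omega_1$, and $\PP_\infty:=\borel$. The indices of these classes are called {\it levels}, $\infty$ being the largest one. We write $\eta\prec\beta$ if $\eta<\beta<\omega_1$ or $\eta=\beta=\infty$. Let
$$\Lambda_i:=\begin{cases}
\{\eta\} & \mbox{if }\G_i=\PP_\eta\mbox{ for some level }\eta,\\
\{\eta\mid 1\leq\eta<\xi\} & \mbox{if }\G_i\in\{\Sg\xi,\Dl\xi\}\mbox{ and }\xi\geq 2,
\end{cases}$$
and $\Lambda:=\prod_{i<d}\Lambda_i$. By our assumption, $\Lambda$ is countable, and the set $I_0$ of the $i$'s with $\G_i=\Sg1$ is finite. If $\lambda\in\Lambda$, then $\lambda_i=0$ exactly when $i\in I_0$. A box has {\it type} $\lambda$ if its $i$-th side is in $\PP_{\lambda_i}$ for each $i$. The boxes with a type in $\Lambda$ are $\G$-boxes. Conversely, each $\G$-box is a countable union of such boxes, since only finitely many sides have to be decomposed.\medskip

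Fix a pair $\big((X_i)_{i<d},A_0,A_1\big)$. Put $X:=\prod_{i<d}X_i$, and let $\pi_i:X\rightarrow X_i$ be the projection. We work relative to an oracle, omitted from the notation, in which the $X_i$'s are uniformly recursively presented (with complete metrics) and $A_0,A_1$ are $\Ana$. We also require that some recursive well-ordering exceeds all the countable levels occurring in $\Lambda$, and that $\Lambda$ is a uniformly recursive family of sequences with respect to it. Below, only $\infty$ and the levels coded by this well-ordering are considered. We count $X_i$ among its basic open sets. We will use three known results.\medskip

\noindent (E1) Let $\eta\geq 1$. Each set in $\Borel\cap\PP_\eta$ has a $\Borel$ code as a $\PP_\eta$ set. If two $\Ana$ sets can be separated by a $\PP_\eta$ set, then they can be separated by a set in $\Borel\cap\PP_\eta$. These are Theorems A and B in [Lo] if $\eta<\infty$, and the Souslin-Kleene and separation theorems if $\eta=\infty$.\smallskip

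\noindent (E2) If a property of $\Ana$ sets is $\Ca$ in the indices, then each $\Ana$ set with this property is contained in a $\Borel$ set with this property. This is the first reflection theorem (see [H-M-S]).\smallskip

\noindent (E3) The set $\Omega:=\{x\in X\mid\omega_1^x=\omega_1^{\rm CK}\}$ is $\Ana$ and meets each nonempty $\Ana$ set. Its $\Ana$ subsets form a basis of clopen sets for a Polish topology on $\Omega$, the Gandy-Harrington topology (see [L2]). We fix a complete metric for it, and denote by ${\rm diam}_{\rm GH}$ the associated diameter.\medskip

If $V\in\Ana(X_i)$ and $\eta\geq 1$, then the $\eta$-{\it hull} of $V$ is
$$h_\eta(V):=\bigcap\{C\in\Borel\cap\PP_\eta\mid V\subseteq C\}.$$

\begin{lem} Let $V,V'\in\Ana(X_i)$, and $\eta\geq 1$.\smallskip

\noindent (a) The set $h_\eta(V)$ is in $\PP_\eta$, and $V\subseteq h_\eta(V)\subseteq\overline V$.\smallskip

\noindent (b) The set $h_\eta(V)$ is $\Ana$, uniformly in $i$, $\eta$ and an index of $V$.\smallskip

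\noindent (c) If $\eta\prec\beta$ and $\emptyset\neq V'\subseteq h_\beta(V)$, then $V$ meets $h_\eta(V')$.\end{lem}

\pf (a) The intersection is countable, and the complements of the basic open sets are in $\Borel\cap\PP_\eta$.\smallskip

\noindent (b) By (E1), $x\notin h_\eta(V)$ if and only if there is a $\Borel$ code of a $\PP_\eta$ set containing $V$ and not containing $x$. Being a code of a $\PP_\eta$ set is $\Ca$, and membership is $\Borel$ on the codes, uniformly in $i$ and $\eta$. It remains to note that $\Ca$ is closed under existential quantification over $\Borel$ reals.\smallskip

\noindent (c) Otherwise the complement of $h_\eta(V')$ is a $\PP_\beta$ set containing $V$ and disjoint from $V'$. By (E1), there is such a set in $\Borel\cap\PP_\beta$. Thus $V'$ is disjoint from $h_\beta(V)$, a contradiction.\qed

We say that $W\in\Ana(X)$ is {\it small} if there are $\lambda\in\Lambda$ and basic open sets $O_i\supseteq\pi_i[W]$, for $i\in I_0$, such that $A_1$ is disjoint from the box
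$$\prod_{i\in I_0}O_i\times\prod_{i\notin I_0}h_{\lambda_i}(\pi_i[W]).$$
This box contains $W$ and has type $\lambda$. We denote by $K$ the union of the small sets.

\begin{lem} The set $K$ is $\Ca$. If $A_0\subseteq K$, then the pair is separable.\end{lem}

\pf As $I_0$ is finite, Lemma 2.1.(b) shows that smallness is $\Ca$ in the indices. By (E2), $K$ is the union of the small $\Borel$ sets, and is therefore $\Ca$. The second assertion holds since there are only countably many small sets.\qed

\section{The case of finitely many non-multiplicative classes}

We first define the test, which depends only on $\Lambda$. Its nodes will later be labeled with $\Ana$ sets. There is one node for each use that we will have to make of non-smallness or of Lemma 2.1.(c).\bigskip

\nota We generate a set $T$ of formal expressions, called {\it nodes}. At the same time, we give some nodes a {\it parent}, we give each node $q$ other than the root an $i$-{\it parent} $q^i$ for each $i<d$, and we define some levels $\ell_i(q)$. We write $p\sqsubseteq p'$ if $p$ is obtained from $p'$ by taking the parent finitely many times (possibly zero). The rules are as follows.\medskip

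\noindent (N0) There is a {\it root} $r$. It has no parent.\smallskip

\noindent (N1) If $p\in T$ and $k\in\omega$, then $q=\langle 1,p,k\rangle$ is a node. Its parent is $p$, and $q^i:=p$ for each $i$.\smallskip

\noindent (N2) If $r\sqsubseteq s$ and $\lambda\in\Lambda$, then $q=\langle 2,s,\lambda\rangle$ is a node, called a {\it gate}. It has no parent. We set $q^i:=s$ and $\ell_i(q):=\lambda_i$ for each $i$.\smallskip

\noindent (N3) If $p\sqsubseteq p'$, $\ell_i(p)$ is defined and $\eta\prec\ell_i(p)$, then $q=\langle 3,p,p',i,\eta\rangle$ is a node, called an $i$-{\it answer}. Its parent is $p^i$. We set $q^i:=p'$, $q^j:=p^i$ for $j\neq i$, and $\ell_i(q):=\eta$.\medskip

No other level is defined. The set $T$ is countable, and each node has finitely many subexpressions. So we can fix a bijection $n:T\rightarrow\omega$ numbering each node after the nodes occurring in it. In particular, $n(r)=0$, and the parent and the $i$-parents of a node come before it.

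The order $\sqsubseteq$ is a forest whose roots are $r$ and the gates. Let $\mathbb B$ be the Polish space of its infinite branches, with basic clopen sets $[q]:=\{z\in\mathbb B\mid q\in z\}$. These sets are nonempty by (N1). We put $\mathbb B_0:=[r]$ and $\mathbb B_1:=\mathbb B\setminus[r]$.

The $i$-parents define a tree order $\sqsubseteq_i$ on $T$, with root $r$. Let $\mathbb X_i$ be the space of its infinite branches, with basic clopen sets $N^i_q:=\{x\in\mathbb X_i\mid q\in x\}$. By (N1), $\mathbb X_i$ is homeomorphic to $\omega^\omega$. Finally, if $q\neq r$, then we let $q^-$ be $s$ if $q$ is the gate $\langle 2,s,\lambda\rangle$, and the parent of $q$ otherwise.

\begin{lem} If $q\neq r$ and $i<d$, then $q^-\sqsubset_i q$. In particular, $\sqsubseteq$ is contained in $\sqsubseteq_i$.\end{lem}

\pf We use induction on $n(q)$. We have $q^-=q^i$ unless $q$ is an $i$-answer $\langle 3,p,p',i,\eta\rangle$. In this case, $p\sqsubseteq_i p'$ by the induction hypothesis, so that $q^-=p^i\sqsubset_i p\sqsubseteq_i p'\sqsubset_i q$.\qed

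Thus each $z\in\mathbb B$ is contained in a unique $\sqsubseteq_i$-branch $\varphi_i(z)$, in which it is cofinal. The map $\varphi_i:\mathbb B\rightarrow\mathbb X_i$ is continuous, and sends $[q]$ into $N^i_q$. We set $\varphi:=(\varphi_i)_{i<d}$,
$$\mathbb A_0:=\varphi[\mathbb B_0],\qquad\mathbb A_1:=\varphi[\mathbb B_1],\qquad\mathcal T:=\big((\mathbb X_i)_{i<d},\mathbb A_0,\mathbb A_1\big).$$

\begin{lem} The sets $\mathbb A_0,\mathbb A_1$ are disjoint and $G_\delta$.\end{lem}

\pf Let $z\in\mathbb B$, and let $z^+$ be the closure of $z$ under $q\mapsto q^-$. We enumerate it as $(q_k)_{k\in\omega}$, with $q_0=r$ and $q_{k+1}^-=q_k$. If $z\in\mathbb B_0$, then $z^+=z$ contains no gate. Otherwise $z^+$ contains exactly one gate, and $z$ is the part of $z^+$ starting there.

By Lemma 3.1, $z^+\subseteq\varphi_i(z)$. If $t\in\varphi_i(z)\setminus z^+$, then $q_k\sqsubset_i t\sqsubset_i q_{k+1}$ for some $k$. The inequalities $n(q_k)<n(t)<n(q_{k+1})$ determine $k$ independently of $i$. Moreover $q_{k+1}^i\neq q_k$, so $q_{k+1}$ is an $i$-answer. Hence $t$ determines $i$, which shows that $z^+=\varphi_0(z)\cap\varphi_1(z)$.

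It follows that $\varphi$ is injective, and that its restriction to $\mathbb B_\varepsilon$ has a continuous inverse. So $\mathbb A_0,\mathbb A_1$ are disjoint Polish subspaces.\qed

\begin{lem} Assume that $\ell_i(p)=\beta\geq 1$, and let $C\in\PP_\beta(\mathbb X_i)$. If $\varphi_i^{-1}(C)$ is comeager in $[p^i]$, then it is comeager in $[p]$.\end{lem}

\pf We show by induction on $1\leq\gamma<\omega_1$ that the implication holds whenever $C\in\Pp\gamma$ and $\beta=\ell_i(p)\geq\gamma$. Assume that $\varphi_i^{-1}(C)$ is not comeager in $[p]$. It is enough to find a node $q$ with parent $p^i$ such that $\varphi_i^{-1}(C)$ is meager in $[q]$.

If $\gamma=1$, then $C$ is closed and there is $z\in[p]$ with $\varphi_i(z)\notin C$. This gives $p'\in z$ with $p\sqsubseteq p'$ and $N^i_{p'}\cap C=\emptyset$. We take $q:=\langle 3,p,p',i,\eta\rangle$, for any $\eta\prec\beta$. Then $\varphi_i$ sends $[q]$ into $N^i_q\subseteq N^i_{p'}$, and thus outside $C$.

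If $\gamma>1$, then the complement of $C$ is a countable union of sets of lower multiplicative classes. So there are $1\leq\delta<\gamma$, a $\Pp\delta$ set $D$ disjoint from $C$, and $p'\sqsupseteq p$ such that $\varphi_i^{-1}(D)$ is comeager in $[p']$. Put $\eta:=\delta$ if $\beta<\infty$, $\eta:=\infty$ otherwise, and $q:=\langle 3,p,p',i,\eta\rangle$. As $q^i=p'$ and $\ell_i(q)\geq\delta$, the induction hypothesis shows that $\varphi_i^{-1}(D)$ is comeager in $[q]$.\qed

\begin{lem} The pair $\mathcal T$ is not separable.\end{lem}

\pf Assume that countably many boxes with types in $\Lambda$ cover $\mathbb A_0$. By Baire's theorem, there are one of them, say $C=\prod_{i<d}C_i$ of type $\lambda$, and $s\sqsupseteq r$ such that $\varphi^{-1}(C)$ is comeager in $[s]$. The finitely many sets $C_i$ with $i\in I_0$ are open. Extending $s$ along an element of $[s]\cap\varphi^{-1}(C)$, we may assume that $N^i_s\subseteq C_i$ for $i\in I_0$.

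Consider the gate $g:=\langle 2,s,\lambda\rangle$. If $i\in I_0$, then $\varphi_i$ sends $[g]$ into $N^i_g\subseteq N^i_s\subseteq C_i$. If $i\notin I_0$, then $\varphi_i^{-1}(C_i)$ is comeager in $[g]$, by Lemma 3.3. So $\varphi^{-1}(C)$ is comeager in $[g]\subseteq\mathbb B_1$, and $C$ meets $\mathbb A_1$.\qed

The next result is the effective form of the dichotomy.

\begin{thm} Let $\mathcal P=\big((X_i)_{i<d},A_0,A_1\big)$ and $K$ be as in Section 2. The following are equivalent:\smallskip

\noindent (a) The pair $\mathcal P$ is not separable.\smallskip

\noindent (b) $A_0\not\subseteq K$.\smallskip

\noindent (c) $\mathcal T\leq\mathcal P$.\end{thm}

\pf Lemma 2.2 shows that (a) implies (b), and Lemma 3.4 that (c) implies (a). Assume (b). Then $M:=A_0\setminus K$ is a nonempty $\Ana$ set, and none of its nonempty $\Ana$ subsets is small. For each $q\in T$, we construct\smallskip

\noindent - a nonempty $\Ana$ set $W_q\subseteq\Omega$,\smallskip

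\noindent - basic open sets $U^i_q\subseteq X_i$, for $i<d$,\smallskip

\noindent subject to the following requirements:
$$\begin{array}{l}
(1)~{\rm diam}_{\rm GH}(W_q)\leq 2^{-n(q)}\\[2pt]
(2)~W_r\subseteq M,\ \ W_q\subseteq A_1\mbox{ if $q$ is a gate},\ \ W_q\subseteq W_p\mbox{ if $p$ is the parent of $q$}\\[2pt]
(3)~\overline{\pi_i[W_q]}\subseteq U^i_q\\[2pt]
(4)~U^i_q=X_i\mbox{ if }i\geq n(q)\\[2pt]
(5)~\overline{U^i_q}\subseteq U^i_{q^i}\mbox{ and }{\rm diam}(U^i_q)\leq 2^{-n(q)}\mbox{ if }i<n(q)\\[2pt]
(6)~\pi_i[W_q]\subseteq h_{\ell_i(q)}(\pi_i[W_{q^i}])\mbox{ if $\ell_i(q)$ is defined and nonzero}
\end{array}$$

\noindent $\bullet$ We first derive (c) from these requirements. Let $x\in\mathbb X_i$. By (4) and (5), the nonempty sets $U^i_q$, for $q\in x$, decrease along $x$. From some point on, each of them contains the closure of the next one, and their diameters tend to $0$. So their intersection is a singleton $\{f_i(x)\}$, and $f_i:\mathbb X_i\rightarrow X_i$ is continuous.

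Let $z\in\mathbb B_\varepsilon$. By (1), (2) and (E3), $\bigcap_{q\in z}W_q$ is a singleton $\{w\}$, and $w\in A_\varepsilon$. By (3), $w_i\in U^i_q$ for each $q\in z$. As $z$ is cofinal in $\varphi_i(z)$, we get $w_i=f_i\big(\varphi_i(z)\big)$. Thus the product of the $f_i$'s sends $\mathbb A_\varepsilon$ into $A_\varepsilon$.\medskip

\noindent $\bullet$ The construction is by induction on $n(q)$. We take for $W_r$ a nonempty $\Ana$ subset of $M\cap\Omega$ satisfying (1), and $U^i_r:=X_i$. Let $q\neq r$. We first find a nonempty $\Ana$ set $V$ satisfying (2) and (6) in place of $W_q$, and such that $\pi_i[V]\subseteq U^i_{q^i}$ for each $i$.\medskip

\noindent{\bf Case 1.} $q=\langle 1,p,k\rangle$. We take $V:=W_p$.\medskip

\noindent{\bf Case 2.} $q=\langle 2,s,\lambda\rangle$. We put
$$V:=A_1\cap\Big(\prod_{i\in I_0}U^i_s\times\prod_{i\notin I_0}h_{\lambda_i}(\pi_i[W_s])\Big).$$
This set is $\Ana$ by Lemma 2.1.(b). It is nonempty since $W_s\subseteq M$ is not small. Lemma 2.1.(a) and (3) give $\pi_i[V]\subseteq U^i_s$.\medskip

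\noindent{\bf Case 3.} $q=\langle 3,p,p',i,\eta\rangle$. Put $\beta:=\ell_i(p)$, so that $\beta\geq 1$. By (2) and (6),
$$\emptyset\neq\pi_i[W_{p'}]\subseteq\pi_i[W_p]\subseteq h_\beta(\pi_i[W_{p^i}]).$$
Let $H:=U^i_{p'}$ if $\eta=0$, and $H:=h_\eta(\pi_i[W_{p'}])$ otherwise. Then $H$ meets $\pi_i[W_{p^i}]$, by Lemma 2.1.(a) in the first case and by Lemma 2.1.(c) in the second one. In both cases, $H\subseteq U^i_{p'}$. So $V:=W_{p^i}\cap\pi_i^{-1}(H)$ is as required, the coordinates $j\neq i$ being handled by (3) for $p^i$.\medskip

Now pick $x\in V\cap\Omega$. For each of the finitely many $i<\min\big(d,n(q)\big)$, we choose a basic neighborhood $U^i_q$ of $x_i$ satisfying (5), and a basic neighborhood $O_i$ of $x_i$ with $\overline{O_i}\subseteq U^i_q$. The other $U^i_q$'s are given by (4). We take for $W_q$ a $\Ana$ set containing $x$, satisfying (1), and contained in $V\cap\Omega$ and in each $\pi_i^{-1}(O_i)$.\qed

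This proves that (a) implies (b) in Theorem 1.3. It also gives the first half of Theorem 1.4. Indeed, choose an oracle as in Section 2 in which the two parametrized sets are $\Ana$, and let $K_a$ be the set $K$ computed for their sections at $a$, with $a$ added to the oracle. The proof of Lemma 2.2 is uniform, so the relation $x\in K_a$ is $\Ca$ in $(a,x)$. By Theorem 3.5, the separability set is $\{a\mid(A_0)_a\subseteq K_a\}$, which is co-analytic.

\section{The case of infinitely many non-multiplicative classes}

In this section, $d=\omega$ and infinitely many $\G_i$'s are not multiplicative. We fix pairwise distinct indices $u_n,v_n$, for $n\in\omega$, whose classes are not multiplicative. In our examples, all the other factors are singletons.

\begin{lem} Assume that $\G_i$ is not multiplicative. Then there are a zero-dimensional Polish space $Y_i$ and a Borel map $\kappa:Y_i\rightarrow\omega+1$ such that $H_i:=\kappa^{-1}(\{\omega\})$ is nonempty and, for each Polish space $Z$, the following hold:\smallskip

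\noindent (a) If $f:Z\rightarrow Y_i$ and $m:Z\rightarrow\omega$ are continuous, then $\{z\in Z\mid\kappa\big(f(z)\big)\geq m(z)\}$ is in $\G_i$.\smallskip

\noindent (b) If $B\in\G_i(Z\times Y_i)$ contains $Z\times H_i$, then for each $z\in Z$ there is $y$ with $(z,y)\in B$ and $\kappa(y)<\omega$.\end{lem}

\pf The class $\G_i$ is $\Sg\xi$ or $\Dl\xi$ for some $\xi$. Let $Y_i:=2^\omega$ and $H_i\in\Pp\xi\setminus\Sg\xi$. We write $H_i$ as the intersection of a decreasing sequence $(E_k)$ of $\Dl\xi$ sets with $E_0=Y_i$, and put $\kappa(y):=\sup\{k\mid y\in E_k\}$. The set in (a) agrees with $f^{-1}(E_k)$ on the clopen set $m^{-1}(\{k\})$, so it is $\Dl\xi$. In (b), the section of $B$ at $z$ is in $\G_i$ and contains $H_i$, so it contains $H_i$ strictly.\qed

\begin{lem} Let $S_n$ be nonempty sets, and $B^m_n$ be sets, for $m,n\in\omega$. Assume that, for each $m$, there are infinitely many $n$ with $S_n\not\subseteq B^m_n$. Then some point of $\prod_nS_n$ is in none of the boxes $\prod_nB^m_n$.\end{lem}

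\pf Choose $n_0<n_1<\cdots$ with $S_{n_m}\not\subseteq B^m_{n_m}$, and a point whose coordinate of index $n_m$ is outside $B^m_{n_m}$ for each $m$.\qed

\begin{thm} There are $2^{\aleph_0}$ non-separable pairs of Borel sets such that any pair below two of them is separable. In particular, every basis has cardinality at least $2^{\aleph_0}$.\end{thm}

\pf If $i$ is one of the $u_n$'s or $v_n$'s, then we put $X_i:=\omega\times Y_i$ and $S_i:=\omega\times H_i$, and we write $e(x):=k$ and $\kappa(x):=\kappa(y)$ when $x=(k,y)\in X_i$. For the other $i$'s, $S_i:=X_i$. Let $A_0:=\prod_iS_i$. If $\alpha\in 2^\omega$, then $A^\alpha_1$ is the set of $x$'s such that, for all but finitely many $n$, both $\kappa(x_{u_n})$ and $\kappa(x_{v_n})$ are finite and
$$e(x_{v_n})=\kappa(x_{u_n})\mbox{ if }\alpha(n)=0,\qquad e(x_{u_n})=\kappa(x_{v_n})\mbox{ if }\alpha(n)=1.$$
This defines a pair $\mathcal P_\alpha$ of Borel sets.\medskip

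\noindent $\bullet$ The pair $\mathcal P_\alpha$ is not separable. Indeed, assume that countably many nonempty $\G$-boxes cover $A_0$. By Lemma 4.2, one of them, say $\prod_iB_i$, satisfies $S_i\subseteq B_i$ for all but finitely many $i$. Let $n$ be large. If $\alpha(n)=0$, then Lemma 4.1.(b) gives $x_{u_n}\in B_{u_n}$ with $\kappa(x_{u_n})$ finite, and then $x_{v_n}\in B_{v_n}$ with $e(x_{v_n})=\kappa(x_{u_n})$ and $\kappa(x_{v_n})$ finite. If $\alpha(n)=1$, then we proceed in the opposite order. Choosing the remaining coordinates arbitrarily, we get a point of the box in $A^\alpha_1$.\medskip

\noindent $\bullet$ Assume that $\alpha,\beta$ differ infinitely often, and that $\big((Z_i)_i,C_0,C_1\big)$ is below $\mathcal P_\alpha$ and $\mathcal P_\beta$, with witnesses $(f_i)$ and $(g_i)$ respectively. By symmetry, we may assume that $J:=\{n\mid\alpha(n)=0\wedge\beta(n)=1\}$ is infinite. For $n\in J$, we put
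$$B_{u_n}:=\big\{z\mid\kappa\big(f_{u_n}(z)\big)>e\big(g_{u_n}(z)\big)\big\},\qquad
B_{v_n}:=\big\{z\mid\kappa\big(g_{v_n}(z)\big)>e\big(f_{v_n}(z)\big)\big\},$$
and $B_i:=Z_i$ for the other $i$'s. By Lemma 4.1.(a), $\prod_iB_i$ is a $\G$-box. It contains $C_0$. If it contained $z\in C_1$, then for $n\in J$ large enough, $u:=u_n$ and $v:=v_n$ would satisfy
$$\kappa\big(f_u(z_u)\big)>e\big(g_u(z_u)\big)=\kappa\big(g_v(z_v)\big)>e\big(f_v(z_v)\big)=\kappa\big(f_u(z_u)\big).$$
So $\big((Z_i)_i,C_0,C_1\big)$ is separable. It remains to take $2^{\aleph_0}$ sequences $\alpha$, any two of which differ infinitely often.\qed

We turn to the second half of Theorem 1.4. The sides of index $u_n$ will describe well-founded trees. A single point of the product tests each of these trees at one node only. The sides of index $v_n$, together with a category argument, allow us to test a tree at finitely many nodes at once, and this is enough by compactness.

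\begin{thm} There are zero-dimensional Polish spaces $X_i$ and a Borel set $A_0\subseteq\prod_iX_i$ with the following property. For each $\pca$ set $P\subseteq\omega^\omega$, there is a Borel set $A_1\subseteq\omega^\omega\times\prod_iX_i$, whose sections $A^a_1$ are disjoint from $A_0$, such that
$$a\in P\ \Leftrightarrow\ \big((X_i)_i,A_0,A^a_1\big)\mbox{ is separable}.$$\end{thm}

\pf We equip $\omega^{<\omega}$ with the discrete topology. We put $Z:=(\omega^{<\omega})^\omega$, $X_{v_n}:=Z$, $X_{u_n}:=\omega^\omega\times Y_{u_n}$, $S_n:=\omega^\omega\times H_{u_n}$, and
$$A_0:=\{x\mid\forall n\in\omega\ \ x_{u_n}\in S_n\wedge x_{v_n}=x_{v_0}\}.$$
We say that $(s,y)\in X_{u_n}$ {\it reaches} $t\in\omega^{<\omega}$ if $\kappa(y)<\omega$ and $s|\kappa(y)\subseteq t$.

Fix a tree $R$ on $\omega\times 2\times\omega$ such that $a\in P$ if and only if there is $b\in 2^\omega$ for which the tree
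$$R(a,b):=\bigcup_{l\in\omega}\{t\in\omega^l\mid(a|l,b|l,t)\in R\}$$
is well-founded. A finite set $F\subseteq\omega^{<\omega}$ is $a$-{\it large} if it has at least two elements and meets $R(a,b)$ for every $b\in 2^\omega$. This is a clopen condition on $a$. If $z\in Z$ and $n\in\omega$, then we put
$$L(z,n,F):=\{z'\in Z\mid z'(n)\in F\wedge\forall k\neq n\ \ z'(k)=z(k)\}.$$
Let $A^a_1$ be the set of $x$'s satisfying the two conditions below:\medskip

\noindent (i) there are $n$ and an $a$-large set $F$ such that $(x_{v_j})_{j\in\omega}$ enumerates $L(x_{v_0},n,F)$, each element being repeated infinitely often,\smallskip

\noindent (ii) $x_{u_k}$ reaches $x_{v_0}(k)$ for all but finitely many $k$.\medskip

\noindent These conditions are Borel in $(a,x)$. As the points of $S_k$ reach nothing, $A^a_1$ is disjoint from $A_0$.\medskip

\noindent{\bf Case 1.} $a\in P$.\medskip

Choose $b$ such that $R^*:=R(a,b)$ is well-founded. The map $m:\omega^\omega\rightarrow\omega$ defined by $m(s):=\min\{l\mid s|l\notin R^*\}$ is continuous. By Lemma 4.1.(a),
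$$B_k:=\{(s,y)\in X_{u_k}\mid\kappa(y)\geq m(s)\}$$
is in $\G_{u_k}$. It contains $S_k$, and none of its points reaches an element of $R^*$. The space $Z$ is covered by the countably many $G_\delta$ sets
$$G:=\{z\mid z(k)\in R^*\mbox{ for infinitely many }k\},\qquad
C_\sigma:=\{z\supseteq\sigma\mid\forall k\geq|\sigma|\ \ z(k)\notin R^*\},$$
where $\sigma$ ranges over the finite sequences of elements of $\omega^{<\omega}$. If $W$ is one of these sets, then we write it as the intersection of a decreasing sequence $(O_j)$ of open sets. Let $Q_W$ be the box with side $B_k$ at $u_k$ and side $O_j$ at $v_j$. As $\G_{v_j}$ contains the open sets, the $Q_W$'s are $\G$-boxes. They cover $A_0$.

Assume that $x\in Q_W\cap A^a_1$, and let $n,F$ be given by (i). Each point of $L(x_{v_0},n,F)$ is in infinitely many $O_j$'s, and thus in $W$. This applies to $x_{v_0}$, which is not in $G$ by (ii). So $W=C_\sigma$ for some $\sigma$. As $F$ has at least two elements, $n\geq|\sigma|$. Therefore $F$ is disjoint from $R^*$, which contradicts its largeness. So the pair is separable.\medskip

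\noindent{\bf Case 2.} $a\notin P$.\medskip

Let $Q^m=\prod_iQ^m_i$, for $m\in\omega$, be nonempty $\G$-boxes covering $A_0$. We show that one of them meets $A^a_1$. Call $m$ {\it full} if $S_n\subseteq Q^m_{u_n}$ for all but finitely many $n$. By Lemma 4.2, some point of $\prod_nS_n$ is outside $\prod_nQ^m_{u_n}$ for each $m$ which is not full. Combining this point with an arbitrary $z\in Z$, we see that the Borel sets $W_m:=\bigcap_jQ^m_{v_j}$, for $m$ full, cover $Z$.

Let $D^m_n$ be the set of sequences reached by some point of $Q^m_{u_n}$. It is closed under extension. If $S_n\subseteq Q^m_{u_n}$, then it contains an initial segment of each $s\in\omega^\omega$, by Lemma 4.1.(b). These two properties are therefore shared by
$$D_n:=\{t\in\omega^{<\omega}\mid\forall m\leq n\ \ (S_n\subseteq Q^m_{u_n}\Rightarrow t\in D^m_n)\}.$$
Each tree $R(a,b)$ has an infinite branch, and thus meets $D_n$. For each $t$, the set of $b$'s with $t\in R(a,b)$ is clopen. By the compactness of $2^\omega$, and since $D_n$ is infinite, there is an $a$-large set $F_n\subseteq D_n$.

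We apply Baire's theorem in the compact subset $\prod_kF_k$ of $Z$. It gives a full $m$, an integer $n$ and $\sigma\in\prod_{k<n}F_k$ such that $W_m$ is comeager in $Z':=\{z\in\prod_kF_k\mid z|n=\sigma\}$. The finitely many permutations of $F_n$, acting on the coordinate $n$, are homeomorphisms of $Z'$. So there is $z\in Z'$ with $L(z,n,F_n)\subseteq W_m$.

Let $(x_{v_j})_{j\in\omega}$ enumerate $L(z,n,F_n)$ with infinite repetitions, starting with $x_{v_0}:=z$. As $m$ is full, $z(k)\in D_k\subseteq D^m_k$ for $k$ large enough, and we choose $x_{u_k}\in Q^m_{u_k}$ reaching $z(k)$. We choose the remaining coordinates in the corresponding sides of $Q^m$. Then $x\in Q^m\cap A^a_1$.\qed

\begin{cor} There is no $\pca$ basis.\end{cor}

\pf We apply Theorem 4.4 to a $\pca$ set $P$ whose complement is not $\pca$, and put $\mathcal P_a:=\big((X_i)_i,A_0,A^a_1\big)$. We view the $X_i$'s as closed subsets of $\omega^\omega$. Assume that $(\mathcal T_c)_{c\in C}$ is a $\pca$ basis.

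A continuous map from a subspace $Z$ of the Hilbert cube into $\omega^\omega$ is coded by open subsets $O_{n,k}$ of the cube such that, for each $n$, the sets $O_{n,k}\cap Z$ partition $Z$. To say that a sequence of such codes witnesses $\mathcal T_c\leq\mathcal P_a$ is to say that some Borel conditions hold at all the points of some analytic sets. This is co-analytic in $c$, $a$ and the codes. Thus the complement of $P$, which is $\{a\mid\exists c\in C\ \ \mathcal T_c\leq\mathcal P_a\}$, is $\pca$, a contradiction.\qed

\noindent{\bf Proof of Theorems 1.3 and 1.4.} In Theorem 1.3, (a) implies (b) by Lemma 3.2 and Theorem 3.5, and (b) implies (c) and (d). If (a) fails, then so do (c) and (d), by Theorem 4.3 and Corollary 4.5. The first half of Theorem 1.4 was proved at the end of Section 3, and the second half follows from Theorem 4.4.\qed

\section{The case of Wadge classes}

In this section, all the spaces are zero-dimensional, including those in the definition of a pair. A {\it Wadge class} is the class of the continuous preimages of a fixed Borel set $A\subseteq\omega^\omega$.

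\begin{thm} Let $2\leq d\leq\omega$, and $(\G_i)_{i<d}$ be a sequence of Wadge classes containing the clopen sets. Then Conditions (a), (b) and (c) of Theorem 1.3 are equivalent. If no $\G_i$ is $\Dl1$, then they are also equivalent to (d), and Theorem 1.4 holds.\end{thm}

\pf By Wadge's theorem (22.10 in [K]), a Wadge class not contained in $\Pp\eta$ contains $\Sg\eta$, and dually. Fix $i$, and let $\xi$ be least with $\G_i\subseteq\Pp\xi$. Then $\G_i$ contains the clopen sets and each $\Sg\eta$ with $1\leq\eta<\xi$. So each $\Pp\xi$ set is the intersection of a decreasing sequence of sets in $\G_i$. In particular, $\G_i=\Pp\xi$ if $\G_i$ is multiplicative. Dually, the countable unions of sets in $\G_i$ are exactly the $\Sg\zeta$ sets, where $\zeta$ is least with $\G_i\subseteq\Sg\zeta$.

If (a) holds, then replacing each of the finitely many non-multiplicative classes with the corresponding $\Sg\zeta$ does not change the countable unions of boxes. So the results of Section 3 apply.

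If $\G_i$ is not multiplicative, then there is $H_i\in\Pp\xi(Y_i)\setminus\G_i$ for some space $Y_i$. It is the intersection of a decreasing sequence $(E_k)$ of sets in $\G_i$ with $E_0=Y_i$, and we define $\kappa$ as in Lemma 4.1. Part (b) of that lemma is proved as before. For part (a), let $A$ generate $\G_i$, and write $E_k=\rho_k^{-1}(A)$ with $\rho_k$ continuous. The set in question is the preimage of $A$ under the continuous map $z\mapsto\rho_{m(z)}\big(f(z)\big)$.

Apart from Lemma 4.1, the only special property of the classes used in Section 4 is that $\G_{v_j}$ contains the open sets, in Case 1 of the proof of Theorem 4.4. By Wadge's theorem, this is true of each non-multiplicative $\G_i$ different from $\Dl1$.\qed

\noindent{\bf Remark.} When infinitely many sides are required to be clopen, Theorem 5.1 shows that there is no test, but we do not determine the complexity of the separation problem.

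\section{References}

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

\noindent [H-M-S]\ \ L. Harrington, D. Marker and S. Shelah, Borel orderings, {\it Trans. Amer. Math. Soc.} 310 (1988), 293-302

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

\noindent [L2]\ \ D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181-4193

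\noindent [L3]\ \ D. Lecomte, Baire class one colorings and a dichotomy for countable unions of $F_\sigma$ rectangles, arXiv:1004.2172

\noindent [L4]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles, arXiv:1708.00642

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), arXiv:1104.4860

\noindent [Lo]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive Set Theory}, North-Holland, 1980

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), arXiv:1710.05079

\end{document}
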